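\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{cor}{section} \numberwithin{theorem}{section}
\numberwithin{lemma}{section} \numberwithin{prop}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}

\title[The least common multiple of polynomial values]{The least common multiple of polynomial values: Cilleruelo's conjecture with boundedly many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cilleruelo conjectured that $\log\lcm\{f(1),\dots,f(N)\}\sim(d-1)N\log N$ for every irreducible polynomial $f$ of degree $d\ge3$. We prove that, for every large $N$, this formula is correct to within $\epsilon N\log N$ for all but a bounded number of the polynomials that split in a given number field. Polynomials are counted up to translation, and their coefficients may grow like a small power of $\log N$.
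\end{abstract}
\maketitle

\section{Introduction}
Chebyshev's function $\log\lcm\{1,\dots,N\}$ has an analogue for each polynomial $f\in\Z[x]$, namely
$$\psi_f(N)=\log\lcm\{f(n):\ 1\le n\le N\}.$$
Cilleruelo \cite{C} conjectured that if $f$ is irreducible of degree $d\ge 2$ then
\begin{equation}\label{conj}
\psi_f(N)\sim (d-1)N\log N,
\end{equation}
and he proved the case $d=2$.

In this paper we show that, in any degree, \eqref{conj} cannot fail for many polynomials of the same field at the same $N$. We call an irreducible $f\in\Z[x]$ of degree $d\ge2$ \emph{$\epsilon$-exceptional at $N$} if
$$|\psi_f(N)-(d-1)N\log N|>\epsilon N\log N.$$
The polynomials $\pm f(x+j)$, $j\in\Z$, have essentially the same sequence of values, and we say that they are \emph{equivalent}.

\begin{theorem}\label{TH1}
Let $K$ be a Galois number field of degree $\nu$ and let $0<\epsilon<1$. There are $\eta>0$ and $N_0$, depending on $K$ and $\epsilon$, such that the following holds for every $N\ge N_0$. The irreducible polynomials that split in $K$, have coefficients bounded by $(\log N)^\eta$ and are $\epsilon$-exceptional at $N$ belong to at most
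$$C_K\,\epsilon^{-3\nu^3}$$
equivalence classes, where $C_K$ depends only on $K$.
\end{theorem}

There is no restriction on the degree or on the Galois group, and no value of $N\ge N_0$ is excluded. In particular we can apply the theorem to a fixed list of polynomials.

\begin{cor}\label{list}
Given $K$ and $\epsilon$ there is a number $B$ with the following property. If $f_1,\dots,f_R$ are inequivalent irreducible polynomials of degree $d\ge2$ that split in $K$, then for every sufficiently large $N$ at least $R-B$ of them satisfy
$$(d-1-\epsilon)N\log N\le \psi_{f_i}(N)\le (d-1+\epsilon)N\log N.$$
\end{cor}

For example, we may take the cubics $x^3+2k^3$ with $1\le k\le R$.

The same method gives the typical behavior of $\psi_f(N)$ when the roots of $f$ are allowed to be as large as $N$. Let $K_0$ be a number field. We choose $\gamma$ uniformly at random among the integers of $K_0$ whose conjugates all have modulus at most $H$, and we denote by $f_\gamma$ its characteristic polynomial.

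\begin{theorem}\label{TH2}
Let $K_0$ have degree $d\ge3$ and let $N=N(H)$ be any function with $N\ge H$. Then
$$\psi_{f_\gamma}(N)\sim(d-1)N\log N$$
asymptotically almost surely when $H\to\infty$.
\end{theorem}

Note that $N$ may grow arbitrarily fast in terms of $H$.

Our starting point was the work of Cilleruelo, Ru\'e, \v Sarka and Zumalac\'arregui \cite{CRSZ}. By their results, $(d-1)N\log N$ is the typical value of $\log\lcm A$ for a set $A$ of $N$ integers in $[1,N^d]$, so \eqref{conj} asserts that the values of $f$ behave like a random set. This can only fail if there are $\gg N$ large primes each dividing two of $f(1),\dots,f(N)$. The trivial bound for the number of these primes is $O(N)$ for one polynomial, hence $O(rN)$ for $r$ polynomials. We reduce it to $O(\sqrt r\,N)$ by means of an auxiliary integer-valued polynomial (Proposition \ref{union}). The main difficulty is to show that this polynomial does not vanish at the relevant algebraic points, and we begin with that.

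We do not prove \eqref{conj} for any particular $f$, because the exceptions in Theorem \ref{TH1} may depend on $N$. We return to this point, and to earlier work, in the last section.

\section{A zero estimate for polynomials of small height}\label{sec:zero}
Throughout the paper $K\subset\C$ is a Galois number field of degree $\nu$. Implied constants may depend on $K$ and on the number $s$ of variables.

For an irreducible $g\in\Z[x]$, let $\rho_g(p)$ be the number of roots of $g$ modulo $p$ and let $\Delta_g$ be the product of its leading coefficient and its discriminant. If $g$ splits in $K$ and its coefficients are $X^{O(1)}$, then
\begin{equation}\label{mertens}
\sum_{p\mid\Delta_g}\frac{\log p}{p}\ll\log\log X,\qquad
\sum_{p\le X}\frac{\rho_g(p)\log p}{p}=\log X+O(\log\log X).
\end{equation}
The first estimate is elementary. The second follows from it and from the prime ideal theorem in the finitely many subfields of $K$, since for $p\nmid\Delta_g$ the number $\rho_g(p)$ counts the primes of degree one above $p$ in the field generated by a root.

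\subsection{The height}
We fix a large integer $M$. For a nonzero $G\in\Q[x_1,\dots,x_s]$ let $\|G\|_p$ be the largest $p$-adic absolute value of a coefficient. It is multiplicative by Gauss's lemma. Let $m_\infty(G)$ be the mean value of $\log|G|$ on the torus $|x_1|=\dots=|x_s|=8M$, and put
$$m_p(G)=\begin{cases}\displaystyle p^{-s}\sum_{b\in\{0,\dots,p-1\}^s}\log\|G(b+px)\|_p&\text{ if }p\le M,\\[3mm] \log\|G\|_p&\text{ if }p>M.\end{cases}$$
We define the \emph{height} of $G$ as
$$h(G)=m_\infty(G)+\sum_pm_p(G).$$
It satisfies $h(G_1G_2)=h(G_1)+h(G_2)$, and it vanishes on constants by the product formula.

If $c\in\Z^s\cap(-M,M)^s$ then
\begin{equation}\label{shift}
m_p(G(x+c))=m_p(G),\qquad m_\infty(G(x+c))\le m_\infty(G)+O(\deg G).
\end{equation}
The equality is clear. The inequality holds because each coefficient of $G(8Mx)$ is at most $2^{s\deg G}\exp(m_\infty(G))$ in modulus, by Mahler's inequality.

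We next compute $m_v$ one variable at a time. Write $x=(x',t)$ with $t=x_s$. On polynomials in $x'$, the functional $m_v$ is an average $\EE_\xi\log|\cdot|_\xi$. For $v=\infty$, $\xi$ is a point of the torus. For $v=p$, it runs over finitely many absolute values of $\Q(x')$, which we extend to an algebraic closure. If $G=g(x')\prod_{i\le k}(t-\alpha_i)$, then Jensen's formula and Gauss's lemma give
\begin{equation}\label{jensen}
m_v(G)=m_v(g)+\EE_\xi\sum_{i\le k}u_v(\alpha_i),
\end{equation}
where $u_\infty(\alpha)=\log\max(|\alpha|,8M)$, $u_p(\alpha)=\log\max(|\alpha|,1)$ for $p>M$, and
$$u_p(\alpha)=\frac1p\sum_{b=0}^{p-1}\log\max(|\alpha-b|,1/p)\qquad\text{for }p\le M.$$
Put $\kappa_\infty=\log 8M$, $\kappa_p=-(\log p)/p$ for $p\le M$ and $\kappa_p=0$ for $p>M$. At most one $b$ in the last sum has $|\alpha-b|<1$, so
\begin{equation}\label{ulower}
u_\infty(\alpha)\ge\kappa_\infty,\qquad u_p(\alpha)\ge\log\max(|\alpha|,1)+\kappa_p\ge\kappa_p.
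\end{equation}
Mertens' bound $\sum_{p\le M}(\log p)/p\le\log M+2$ shows that $\sum_v\kappa_v\ge0$. Hence, by \eqref{jensen} and induction on $s$,
\begin{equation}\label{positive}
h(G)\ge h(g)\ge0.
\end{equation}

The definition is made so that binomial coefficients have small height. For $j\in\Z_{\ge0}^s$ we write $\binom xj=\prod_i\binom{x_i}{j_i}$. We will use several times that
\begin{equation}\label{binom}
\left|\binom yi\right|\le\frac{(2TD)^i}{i!}\le(6T)^D\qquad\text{if }y\in\C,\quad |y|\le TD,\quad T\ge1,\quad 0\le i\le D.
\end{equation}

\begin{lemma}\label{small}
Let $D\ge M$ and let $F=\sum_{j_1+\dots+j_s\le D}c_j\binom xj$, where the $c_j$ are integers, not all zero, with $|c_j|\le C$. Then
$$h(F)\le\log C+O(D\log(2D/M)).$$
\end{lemma}
\begin{proof}
By \eqref{binom} we have $m_\infty(F)\le\log C+O(D)$. In one variable, at least $\lfloor i/p\rfloor$ of the linear factors of $i!\binom{b+px}{i}$ have norm $1/p$, and $v_p(i!)-\lfloor i/p\rfloor\le i/(p(p-1))$. Thus $m_p(F)\le D\log p/(p(p-1))$ for $p\le M$. We also have $m_p(F)\le D\log p/(p-1)$ for $M<p\le D$, and $m_p(F)\le0$ for $p>D$. The lemma follows on summing.
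\end{proof}

\subsection{Resultants}
Let $T_G=\{c\in\Z^s:\ G(x+c)=G(x)\}$. This is a subgroup of $\Z^s$, and $G$ is invariant under its linear span. If $G$ is irreducible over $\Q$ and $c\notin T_G$, then $G(x)$ and $G(x+c)$ are coprime, since they are distinct and have the same terms of top degree.

\begin{lemma}\label{bezout}
Let $s\ge2$ and let $G$ be irreducible over $\Q$, of total degree $e$ and of degree $k\ge1$ in $t=x_s$. Put
$$R_c(x')=\Res_t\big(G(x),G(x+c)\big),\qquad G^*=\prod_{c\in(\Z^s\cap(-M,M)^s)\setminus T_G}R_c.$$
Then $G^*\neq0$, $\deg G^*\ll M^se^2$ and $h(G^*)\ll M^se\,(h(G)+e)$.
\end{lemma}
\begin{proof}
Each $R_c$ in the product is nonzero and has degree at most $e^2$, so only the height has to be estimated. Write $c=(c',j)$ and fix $c'$. Since $G$ depends on $t$, the set $I$ of those $j$ with $c\notin T_G$ omits at most one integer of $(-M,M)$. We claim that, for all $\alpha$ and $\beta$,
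\begin{equation}\label{local}
\sum_{j\in I}\log|\alpha-\beta+j|\le|I|\max\big(u_v(\alpha),u_v(\beta)\big)+E_v,
\end{equation}
where $E_\infty=2M\log3$, $E_p=2\log p$ for $p\le M$ and $E_p=0$ for $p>M$.

This is the triangle inequality when $v=\infty$ or $v=p>M$. Let $p\le M$ and call $U$ the maximum in \eqref{local}. If $U\ge0$ then $U=\log\max(|\alpha|,|\beta|,1)$, and each term is at most $U$. If $U<0$, there are integers $b,b'$ with
$$pU=\log\max(|\alpha-b|,|\beta-b'|,1/p).$$
In this case no term is positive, and the terms with $j\equiv b'-b\pmod p$ are at most $pU$. There are at least $|I|/p-2$ of them, and $pU\ge-\log p$. This proves \eqref{local}.

Let $g$ be the leading coefficient of $G$ in $t$, and let $\alpha_i$ and $\beta_l$ be the roots of $G(x',t)$ and $G(x'+c',t)$. Then
$$R_c=g(x')^kg(x'+c')^k\prod_{i,l\le k}(\alpha_i-\beta_l+j).$$
By \eqref{ulower}, the maximum in \eqref{local} is at most $u_v(\alpha)+u_v(\beta)-\kappa_v$. Summing over $i,l$, averaging over $\xi$ and using \eqref{jensen}, we get
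$$\sum_{j\in I}m_v(R_c)\le|I|\Big(k\,m_v(G)+k\,m_v\big(G(x'+c',t)\big)-k^2\kappa_v\Big)+k^2E_v.$$
We now sum over $v$ and use \eqref{shift}, $\sum_v\kappa_v\ge0$ and $\sum_vE_v\ll M$. The result is $\sum_{j\in I}h(R_c)\ll Me(h(G)+e)$, and there are $O(M^{s-1})$ choices of $c'$.
\end{proof}

\subsection{Counting zeros}
We say that $z\in K^s$ is \emph{$W$-independent} if $w\cdot z\notin\Q$ for every $w\in\Z^s$ with $0<|w|\le W$, where $|w|=\max_i|w_i|$. Given $z$, we put
$$Z(G)=M^{1-s}\sum_{a\in\{0,\dots,M-1\}^s}\ord_{z+a}G.$$
The Schwartz--Zippel lemma with multiplicities \cite{DKSS} states that $Z(G)\le\deg G$. We improve this bound when the height of $G$ is small.

\begin{prop}\label{zero}
Let $1\le W\le2\log M$ and let $z\in K^s$ be $W$-independent. Assume that $Qz\in\OO_K^s$ for an integer $1\le Q\le M$, and that the conjugates of the $z_i$ have modulus at most $M^2$. Then every nonconstant $G\in\Q[x_1,\dots,x_s]$ of degree $e$ satisfies
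\begin{equation}\label{zerobound}
Z(G)\ll e^{1-\theta}\left(\frac{h(G)+e}{W}\right)^{\theta},\qquad\theta=2^{1-s}.
\end{equation}
\end{prop}
\begin{proof}
We use induction on $s$. The functions $Z$, $h$ and $\deg$ are additive and nonnegative, so by H\"older's inequality we may assume that $G$ is irreducible over $\Q$. Observe that the right side of \eqref{zerobound} is at least $e/W$. The rank of $T_G$ is less than $s$, and we distinguish two cases.

\smallskip
(i) \emph{The rank of $T_G$ is $s-1$.} This includes the case $s=1$. Up to a constant factor we have $G(x)=g(w\cdot x)$, where $w\in\Z^s$ is primitive and $g$ is irreducible in $\Z[x]$. We may assume that $Z(G)>0$. The roots of $g$ are simple and no two of them differ by an integer. Therefore $M^{s-1}Z(G)$ is the number of points $a$ of the box on a single hyperplane $w\cdot a=j$.

If these points do not span the hyperplane, there are at most $M^{s-2}$ of them. If they do, there are $O(M^{s-1}/|w|)$, since they lie in a coset of a lattice of covolume at least $|w|$. Hence $Z(G)\ll1/M+1/|w|$, which is enough when $|w|>W$.

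When $|w|\le W$, the root $w\cdot z+j$ of $g$ is irrational. So $2\le e\le\nu$, and the coefficients of $g$ are $M^{O(1)}$. As $w$ is primitive, $m_p(G)=m_p(g)$ for all $p$, and this is $0$ for $p>M$. For $p\le M$ it equals $-\rho_g(p)(\log p)/p$ if $p\nmid\Delta_g$, and it is always at least $-e(\log p)/p$ by \eqref{jensen} and \eqref{ulower}. The same two formulas, applied to a variable on which $G$ depends, give $m_\infty(G)\ge e\log8M$. By \eqref{mertens},
$$h(G)\ge(e-1)\log M-O(\log\log M)\gg W.$$
Since $Z(G)\ll1$, we obtain \eqref{zerobound}.

\smallskip
(ii) \emph{The rank of $T_G$ is at most $s-2$.} We may assume that $G$ depends on $t=x_s$, and we call $g(x')$ its leading coefficient. For polynomials in $x'$, the function $Z$ refers to the point $z'=(z_1,\dots,z_{s-1})$. For $a=(a',a_s)$ in the box, let $\lambda(a')$ be the least order at $z'+a'$ of a coefficient of $G$, viewed as a polynomial in $t$. Put
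$$\mu(a)=\ord_{z+a}G-\lambda(a'),\qquad Z_1=M^{1-s}\sum_a\mu(a),$$
with $\mu=0$ outside the box. Then $0\le\mu\le e$ and $Z(G)\le Z(g)+Z_1$.

By induction and \eqref{positive} we have $Z(g)\ll e^{1-2\theta}((h(G)+e)/W)^{2\theta}$. We also have $Z(g)\le e$. The geometric mean of these two bounds is the right side of \eqref{zerobound}, so it remains to estimate $Z_1$.

We claim that, for $c\notin T_G$ and $a'\in\{0,\dots,M-1\}^{s-1}$,
\begin{equation}\label{order}
\ord_{z'+a'}R_c\ge\sum_{a_s}\mu(a)\mu(a+c).
\end{equation}
We may assume that $a'+c'$ is also in the box. For a generic $y\in\C^{s-1}$ we can write
\begin{align*}
G(z'+a'+uy,\ t)&=u^{\lambda(a')}G_1(u,t),\\
G(z'+a'+c'+uy,\ t+c_s)&=u^{\lambda(a'+c')}G_2(u,t),
\end{align*}
where $u$ divides neither $G_1$ nor $G_2$. The left side of \eqref{order} is at least $\ord_{u=0}\Res_t(G_1,G_2)$. This is at least the sum of the intersection numbers of the plane curves $G_1=0$ and $G_2=0$ at the points of the line $u=0$. At the point $(0,z_s+a_s)$ the two curves have multiplicities at least $\mu(a)$ and $\mu(a+c)$, so their intersection number is at least the product. This proves \eqref{order}.

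Fewer than $(2M)^{s-2}+1$ elements of $T_G$ lie in $(-M,M)^s$. Summing \eqref{order} over $a'$ and $c$ we obtain
\begin{align*}
Z(G^*)&\ge M^{2-s}\bigg(\Big(\sum_a\mu(a)\Big)^2-(2M)^{s-2}e\sum_a\mu(a)\bigg)\\
&=M^s\left(Z_1^2-2^{s-2}eZ_1/M\right).
\end{align*}
If $Z_1\le2^{s-1}e/M$ we are done. Otherwise $Z(G^*)\ge M^sZ_1^2/2$. The induction hypothesis and Lemma \ref{bezout} then give
$$Z_1^2\ll(e^2)^{1-2\theta}\left(\frac{e(h(G)+e)}{W}\right)^{2\theta},$$
and the right side is the square of the bound in \eqref{zerobound}.
\end{proof}

\section{Large primes with two small residues}\label{sec:pairs}
In this section $s\ge2$, $W\le\log N$, and $z\in\OO_K^s$ is a $W$-independent point such that all the conjugates of the $z_i$ have modulus at most $N$. From now on we write
$$Y=N\sqrt{\log N}.$$
A \emph{form bounded by $H$} is a nonconstant function $\ell(x)=(c_0+c_1x_1+\dots+c_sx_s)/q$, where the $c_i$ and $q\ge1$ are integers of modulus at most $H$. A \emph{pair} $L=(\ell,\ell')$ consists of two forms whose linear parts are linearly independent.

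A prime ideal $\fp$ of $K$ is a \emph{witness} for $L$ if it lies above a prime $p>Y$ and
$$\ell(z)\equiv m,\qquad\ell'(z)\equiv m'\pmod\fp\qquad\text{for some integers }1\le m,m'\le N.$$
We denote by $\cP(L)$ the set of the primes $p$ that lie below a witness for $L$.

\subsection{The auxiliary polynomial}
\begin{prop}\label{union}
For each $r\ge1$ there are $\eta>0$ and $W_0$, depending on $K$, $s$ and $r$, with the following property. If $W\ge W_0$ and $L_1,\dots,L_r$ are pairs of forms bounded by $W^\eta$, then
$$\sum_{p\in\cP(L_1)\cup\dots\cup\cP(L_r)}\log p\le6\nu s\sqrt r\,N\log N.$$
\end{prop}
\begin{proof}
In this proof the implied constants may also depend on $r$. With $\theta=2^{1-s}$, we take
$$X=W^{\theta/3},\qquad M=\lfloor N/X\rfloor,\qquad D=\lceil5s\sqrt r\,N\rceil.$$
Note that $D<Y$ when $W_0$ is large. Let $L_i=(\ell_i,\ell_i')$ and let $Q$ be the product of the denominators of the $2r$ forms. We replace $z$ by $z/Q$ and each form $\ell(x)$ by $\ell(Qx)$. The values $\ell(z)$ do not change, and the linear parts now have integer coefficients. For each pair we fix a nonzero $2\times2$ minor $\delta_i$ of its linear part. If $\eta$ is small enough then $Q|\delta_i|\le X$, and the moduli of the coefficients of each form add up to at most $X$.

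We look for a nonzero polynomial
$$F=\sum_{j_1+\dots+j_s\le D}c_j\binom xj,\qquad c_j\in\Z,$$
that vanishes on the $9rN^2$ affine subspaces
$$V(i,m,m')=\{x\in\C^s:\ \ell_i(x)=m,\ \ell_i'(x)=m'\},\qquad m,m'\in\Z\cap(-N,2N].$$
We parametrize $V(i,m,m')$ by the $s-2$ coordinates not involved in $\delta_i$. It is enough that $F$ vanish at the $\binom{D+s-2}{s-2}$ points where these coordinates are nonnegative integers with sum at most $D$. This is a system of linear equations in the $c_j$, in which the ratio of unknowns to equations is
$$\frac{(D+s)(D+s-1)}{9rN^2s(s-1)}\ge2.$$
At the chosen points, the other two coordinates are $O(X^2D)$ and lie in $q^{-1}\Z$, where $q=Q|\delta_i|\le X$. For $y\in q^{-1}\Z$ the number $q^{2l}\binom yl$ is an integer. So, after multiplication by $q^{2D}$, each equation has integer coefficients, and by \eqref{binom} they are at most $\exp(O(D\log X))$. Siegel's lemma provides a solution with $\log\max_j|c_j|\ll D\log X$.

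By Lemma \ref{small} we have $h(F)\ll D\log X$. The polynomial $F$ is not constant, and Proposition \ref{zero} gives
$$Z(F)\ll D\left(\frac{\log X}{W}\right)^\theta\ll M\,\frac{\log X}{X^2}.$$
Hence $Z(F)<M$ if $W_0$ is large, and there is a point $a\in\{0,\dots,M-1\}^s$ with $F(z+a)\neq0$. Since $D!\,F$ has integer coefficients, the number
$$\Xi=D!\,Q^DF(z+a)$$
is a nonzero element of $\OO_K$. By \eqref{binom}, each of its conjugates has modulus at most $\exp(D\log N+O(D\log X))$.

Now let $\fp$ be a witness for $L_i$. The translation by $a$ changes $\ell_i$ and $\ell_i'$ by integers of modulus at most $XM\le N$. Thus $\ell_i(z+a)\equiv m$ and $\ell_i'(z+a)\equiv m'\pmod\fp$ for some integers $m,m'\in(-N,2N]$. As $Q\delta_i$ is prime to $\fp$, the point $z+a$ is congruent modulo $\fp$ to a point of $V(i,m,m')\cap K^s$. It follows that $\fp$ divides $\Xi$.

Therefore every prime in $\cP(L_1)\cup\dots\cup\cP(L_r)$ divides the norm of $\Xi$. The sum in the statement is at most $\nu D\log N+O(D\log X)$, which is less than $6\nu s\sqrt r\,N\log N$ when $W_0$ is large.
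\end{proof}

\subsection{Primes shared by many pairs}
To make use of Proposition \ref{union} we need to know that the sets $\cP(L)$ do not overlap too much.

\begin{lemma}\label{shared}
Let $\ell_0,\dots,\ell_s$ be forms bounded by $W^\eta$, where $\eta>0$ is small in terms of $s$ and $W$ is large. Let $n$ be the number of prime ideals $\fp$, lying above primes $p>Y$, modulo which every $\ell_i(z)$ is congruent to an integer of $[1,N]$. If $n>0$, there is a nonzero $b\in\Z^{s+1}$ such that $b_0\ell_0+\dots+b_s\ell_s$ is an integer constant and
$$n\ll N|b|^{-1/s}.$$
\end{lemma}
\begin{proof}
Write $\ell=(\ell_0,\dots,\ell_s)$ and let $q$ be the product of the denominators. The image $E\subset\Q^{s+1}$ of the linear part of $\ell$ has dimension between $1$ and $s$. The lattices $\Gamma=E\cap\Z^{s+1}$ and $\Gamma^\perp=E^\perp\cap\Z^{s+1}$ have the same covolume $\Delta$. Moreover $\Delta^2$ is an integer and $1\le\Delta\ll W^{O(\eta)}$.

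By Minkowski's second theorem, $E^\perp$ has a basis of vectors $b\in\Gamma^\perp$ with $|b|\ll\Delta$. For each of them $b\cdot\ell$ is constant. Suppose that $\ell(z)\equiv m\pmod\fp$ with $m\in\{1,\dots,N\}^{s+1}$. Then $q\,b\cdot(\ell(z)-m)$ is a rational integer divisible by $p$, and its modulus is $O(NW^{O(\eta)})$, which is less than $Y$. So it is zero. This shows that $b\cdot\ell$ is an integer and that all the vectors $m$ that occur lie in one coset of $\Gamma$.

By Minkowski's first theorem, the dual lattice of $\Gamma$ in $E$ contains a vector $u\neq0$ with $|u|\ll\Delta^{-1/s}$. The values of $u\cdot m$ differ by integers, so there are $O(N\Delta^{-1/s})$ of them. Since $\Delta^2u\in\Gamma$, the function $q\Delta^2u\cdot\ell$ has integer coefficients, and their moduli are at most $W$. It is not constant, because $u$ is not orthogonal to $E$. By $W$-independence,
$$q\Delta^2u\cdot(\ell(z)-m)$$
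is a nonzero element of $\OO_K$. It lies in $\fp$ and its norm is $N^{O(1)}$. Thus each value of $u\cdot m$ comes from $O(1)$ prime ideals, and $n\ll N\Delta^{-1/s}\ll N|b|^{-1/s}$.
\end{proof}

\begin{prop}\label{rich}
For each $0<\epsilon<1$ there are $\eta>0$ and $W_0$, depending on $K$, $s$ and $\epsilon$, with the following property. Let $W\ge W_0$ and let $L_i=(\ell_i,\ell_i')$, $1\le i\le R$, be pairs of forms bounded by $W^\eta$. Assume that $|\cP(L_i)|\ge\epsilon N$ for all $i$, and that $\ell_i-\ell_j$ is not an integer constant when $i\neq j$. Then
$$R\ll\epsilon^{-s(s+3)(2s+1)}.$$
\end{prop}
\begin{proof}
Let $k(\fp)$ be the number of indices $i$ such that $\fp$ is a witness for $L_i$. We have $\sum_\fp k(\fp)\ge\epsilon RN$.

Choose $r$ of the pairs independently and uniformly at random. If $k(\fp)\le R/r$, then $\fp$ is a witness for one of them with probability at least $rk(\fp)/(2R)$. On the other hand, by Proposition \ref{union} the chosen pairs always have at most $6\nu^2s\sqrt r\,N$ witnesses altogether. Taking expectations,
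$$\sum_{k(\fp)\le R/r}k(\fp)\le\frac{12\nu^2sRN}{\sqrt r}\le\frac{\epsilon RN}2$$
for a suitable $r\ll\epsilon^{-2}$. The other prime ideals account for at least $\epsilon RN/2$, so
\begin{equation}\label{moment}
\sum_\fp k(\fp)^{s+1}\ge\left(\frac Rr\right)^s\frac{\epsilon RN}{2}\gg\epsilon^{2s+1}R^{s+1}N.
\end{equation}

The left side of \eqref{moment} is at most the sum of the numbers $n$ of Lemma \ref{shared} over the $R^{s+1}$ tuples $(\ell_{i_0},\dots,\ell_{i_s})$. Put $B=R^{1/(s+3)}$. The tuples for which the lemma gives a vector with $|b|>B$ contribute $O(R^{s+1}NB^{-1/s})$.

To count the remaining tuples with $n>0$, we fix $b$ with $|b|\le B$, a position $j$ with $b_j\neq0$, and the $s$ indices in the other positions. Then $b_j\ell_{i_j}$ is determined modulo $\Z$, which leaves at most $|b_j|\le B$ choices for $i_j$. Hence there are $O(B^{s+2}R^s)=O(R^{s+1}/B)$ such tuples, and each contributes $O(N)$.

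Comparing with \eqref{moment} we get $\epsilon^{2s+1}\ll B^{-1/s}$, which is the required bound.
\end{proof}

\section{Chebyshev's function for the polynomials that split in $K$. Proof of Theorem \ref{TH1}}
Let $\cP_f$ be the set of primes $p>Y$ that divide $f(n)$ for at least two integers $1\le n\le N$. The next lemma is Cilleruelo's reduction \cite{C}, with the uniformity that we need.

\begin{lemma}\label{reduction}
Let $f\in\Z[x]$ be irreducible of degree $d\ge2$ and split in $K$. Assume that its leading coefficient is at most $\log N$ and its roots are at most $N$ in modulus. Then
$$\psi_f(N)=(d-1)N\log N+O\big(Y+|\cP_f|\log N\big).$$
\end{lemma}
\begin{proof}
Put $A_p=\sum_{n\le N}v_p(f(n))$ and $B_p=\max_{n\le N}v_p(f(n))$, so that $\psi_f(N)=\sum_pB_p\log p$. We have $1\le|f(n)|\le(2N)^d\log N$, and $|f(n)|\ge(N/\log N)^d$ for all but $O(N/\log N)$ values of $n$. Hence
$$\sum_pA_p\log p=dN\log N+O(N\log\log N),\qquad B_p\log p\ll\log N.$$
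In particular $\sum_{p\le Y}B_p\log p\ll Y$.

If $p\nmid\Delta_f$, Hensel's lemma gives $A_p=N\rho_f(p)/(p-1)+O(\log N/\log p)$. For an arbitrary $p$, we extend $v_p$ to $K$. By Gauss's lemma, $v_p(f(n))$ is the sum of $v_p(n-\gamma)$ over the roots $\gamma$ with $v_p(\gamma)\ge0$. The integers $n$ with $v_p(n-\gamma)>k-1$ lie in one class modulo $p^k$, so $A_p\ll N/p+\log N/\log p$. Together with \eqref{mertens}, these estimates give
$$\sum_{p\le Y}A_p\log p=N\log N+O(Y).$$
Finally, for $p>Y$ we have $A_p\le dB_p$, and $A_p=B_p$ unless $p\in\cP_f$.
\end{proof}

Let $f$ be as in the lemma and let $p\in\cP_f$ divide $f(m)$ and $f(m')$, where $1\le m<m'\le N$. Factoring $f$ modulo a prime $\fp$ of $K$ above $p$, we find two roots of $f$ with
\begin{equation}\label{tworoots}
\gamma\equiv m,\qquad\gamma'\equiv m'\pmod\fp.
\end{equation}
These roots are distinct because $p>N$.

We can now prove Theorem \ref{TH1}. We fix an integral basis $1,z_1,\dots,z_s$ of $K$, so $s=\nu-1$, and we take $W=\log N$. Suppose that the coefficients of $f$ are bounded by $H=(\log N)^\eta$, with $\eta$ small and $N$ large. If $a_d$ is the leading coefficient and $\gamma$ is a root, then $a_d\gamma$ is an algebraic integer whose conjugates are at most $2H$ in modulus. Therefore $\gamma=\ell_\gamma(z)$ for a form $\ell_\gamma$ bounded by $O(H)$.

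We check that $1,\gamma,\gamma'$ are linearly independent over $\Q$ whenever \eqref{tworoots} holds. Otherwise $\gamma'=u\gamma+v$ with $u,v\in\Q$. Iterating an automorphism of $K$ that sends $\gamma$ to $\gamma'$, we see that $x\mapsto ux+v$ has finite order. Since $\gamma\ne\gamma'$ this forces $u=-1$. Taking traces shows that $v=\gamma+\gamma'$ has numerator and denominator $O(H)$. As $p>Y$, the congruence $m+m'\equiv v$ must be an equality. But then $m\ll H$ and $0<|f(m)|\ll H^{d+1}$, so $p$ cannot divide $f(m)$.

If $\nu=2$, this shows that $\cP_f$ is empty, and by Lemma \ref{reduction} there are no exceptions. If $\nu\ge3$, it shows that $(\ell_\gamma,\ell_{\gamma'})$ is a pair and that $\fp$ is a witness for it.

Assume now that $f$ is $\epsilon$-exceptional at $N$. By Lemma \ref{reduction} we have $|\cP_f|\gg\epsilon N$, so there are two roots of $f$ with $|\cP(\ell_\gamma,\ell_{\gamma'})|\gg\epsilon N$. We select one such pair for each equivalence class of exceptional polynomials. Roots of inequivalent polynomials do not differ by an integer, so Proposition \ref{rich} applies. The number of classes is therefore $O(\epsilon^{-s(s+3)(2s+1)})$. Since $s(s+3)(2s+1)\le3\nu^3$, this finishes the proof. \qed

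\section{Chebyshev's function for random algebraic integers. Proof of Theorem \ref{TH2}}
Let $K$ be the Galois closure of $K_0$. The number $\gamma$ is a random lattice point in the dilate by $H$ of a fixed convex body of $K_0\otimes\mathbb R$. So it lies in a given proper affine subspace with probability $o(1)$, and a fixed translation changes its law by $o(1)$ in total variation. In particular $f_\gamma$ is irreducible with probability $1-o(1)$.

Fix $0<\epsilon<1$ and two embeddings $\sigma\neq\tau$ of $K_0$ in $K$. We say that an integer $\gamma$ of $K_0$ is \emph{rich} if there are at least $\epsilon N$ primes $p>Y$ such that $\sigma\gamma$ and $\tau\gamma$ are both congruent to integers of $[1,N]$ modulo some $\fp\mid p$. By Lemma \ref{reduction} and \eqref{tworoots}, it is enough to prove that, for each choice of $\epsilon$, $\sigma$ and $\tau$,
\begin{equation}\label{goal}
\PP(\gamma\text{ is rich})\to0\qquad\text{when }H\to\infty.
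\end{equation}

If $(w_1,w_2)\in\Z^2$ is nonzero, then the $\Q$-linear map $w_1\sigma+w_2\tau:K_0\to K/\Q$ is nonzero. Indeed, a linear map $K_0\to\Q$ has the form $\sum_\phi\phi(\beta)\phi$ for some $\beta\in K_0$, where $\phi$ runs over the $d\ge3$ embeddings. The embeddings are linearly independent, and this combination involves either all of them or none.

Let $J$ be a positive integer, and let $\eta$ and $W_0$ be given by Proposition \ref{rich} with $s=4$. We fix $W\ge\max(W_0,J^{1/\eta})$. By the previous remark we can also fix an integer $\omega$ of $K_0$ such that $(\sigma\omega,\tau\omega)$ is $W$-independent. For the same reason,
$$z=(\sigma\gamma,\tau\gamma,\sigma\omega,\tau\omega)$$
is $W$-independent unless $\gamma$ lies in one of finitely many proper affine subspaces. As $N\ge H$, the other assumptions of Section \ref{sec:pairs} hold when $H$ is large.

We apply Proposition \ref{rich} to those pairs $(x_1+jx_3,\ x_2+jx_4)$, $1\le j\le J$, for which $\gamma+j\omega$ is rich. With probability $1-o(1)$ there are at most $B$ such $j$, where $B$ depends only on $K$ and $\epsilon$. Therefore
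$$\PP(\gamma\text{ is rich})=\frac1J\sum_{j\le J}\PP(\gamma+j\omega\text{ is rich})+o(1)\le\frac BJ+o(1).$$
Since $J$ is arbitrary, \eqref{goal} follows. \qed

\section{The conjecture for a single polynomial}
For irreducible quadratics, Cilleruelo \cite{C} obtained the more precise formula $\psi_f(N)=N\log N+B_fN+o(N)$. His argument gives the upper bound in \eqref{conj} in all degrees, so the problem is the lower bound. Maynard and Rudnick \cite{MR} found the right order of magnitude, and Sah \cite{S} showed that
$$\psi_f(N)\ge(1+o(1))N\log N.$$
Technau \cite{T} and Entin \cite{E} improved the constant for some polynomials whose roots satisfy additional linear relations. Their best value is $2(d-1)/d$, for even polynomials. By contrast, Corollary \ref{list} reaches $d-1-\epsilon$ in every degree, although it does not say for which members of the list. A function field version of the problem was studied by Entin and Landsberg \cite{EL}.

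The result closest to ours is due to Rudnick and Zehavi \cite{RZ}. For a fixed monic $f_0$ of degree $d\geq3$, they proved \eqref{conj} for $f_0(x)-a$ and almost all $|a|\le T$, in the range
$$T^{1/(d-1)}<N<T/\log T.$$
Viglino \cite{V} has given conditional results for the average over all the coefficients. In \cite{RZ} the family has to contain more than $N$ polynomials, and the authors point out that one would like to let $N$ be arbitrarily large. Our families are different from theirs, but their size does not have to depend on $N$ at all.

Several tools in the proof are classical. The use of linear relations among the roots to constrain their small residues, as in Lemma \ref{shared}, appears in \cite{T} and \cite{E}. Auxiliary polynomials written in the binomial basis go back to Fel'dman's work on linear forms in logarithms, and zero estimates obtained by intersecting translates go back to Masser and W\"ustholz. The height $h$ is an adelic Mahler measure of the kind used in the capacity theory of Cantor and Rumely, and Lemma \ref{bezout} is an averaged form of the arithmetic B\'ezout inequality. The summation of \eqref{order} imitates the count of differences by which Erd\H os and Tur\'an bounded Sidon sets. All our results are unconditional, and they are independent of the proof of Vojta's conjecture announced in \cite{O}.

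Two things are missing. First, Theorem \ref{TH1} allows each polynomial to be exceptional at infinitely many $N$, provided that few polynomials are exceptional at the same time. For $r=1$, Proposition \ref{union} is no better than the trivial bound, and \eqref{conj} would require $o(N\log N)$ in its place. Second, the gain from $r$ to $\sqrt r$ depends on having all the roots in a $\Q$-vector space of bounded dimension. For this reason our method does not apply to a family such as $x^3-a$, in which the field varies.

\begin{thebibliography}{99}
\bibitem{C} J. Cilleruelo, \emph{The least common multiple of a quadratic sequence}, Compos. Math. 147 (2011), 1129--1150.
\bibitem{CRSZ} J. Cilleruelo, J. Ru\'e, P. \v Sarka and A. Zumalac\'arregui, \emph{The least common multiple of random sets of positive integers}, J. Number Theory 144 (2014), 92--104.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. 42 (2013), 2305--2328.
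\bibitem{E} A. Entin, \emph{Lower bounds on the least common multiple of a polynomial sequence and its radical}, arXiv:2401.05184.
\bibitem{EL} A. Entin and S. Landsberg, \emph{The least common multiple of polynomial values over function fields}, arXiv:2310.04164.
\bibitem{MR} J. Maynard and Z. Rudnick, \emph{A lower bound on the least common multiple of polynomial sequences}, Riv. Mat. Univ. Parma 12 (2021), 143--150.
\bibitem{O} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.
\bibitem{RZ} Z. Rudnick and S. Zehavi, \emph{On Cilleruelo's conjecture for the least common multiple of polynomial sequences}, arXiv:1902.01102.
\bibitem{S} A. Sah, \emph{An improved bound on the least common multiple of polynomial sequences}, arXiv:1911.00168.
\bibitem{T} M. Technau, \emph{Zero sums amongst roots and Cilleruelo's conjecture on the LCM of polynomial sequences}, arXiv:2401.05724.
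\bibitem{V} I. Viglino, \emph{Least common multiples of polynomial values: averaging, ray classes, and Galois statistics}, arXiv:2610.39911.
\end{thebibliography}

\end{document}
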